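\documentclass[pre,floatfix]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Exact large deviations of full cascades on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Linear Threshold Model, rare sets of seeds activate a whole graph at densities where random seeds fail. Their number has so far been estimated with the non-rigorous cavity method. We prove a closed formula for their entropy on random $K$-regular graphs with threshold $K-1$. It holds at all densities for $K=3$ and $K=4$, in an explicit interval for every $K$, and at large $K$ down to a distance $O(K^{-5/4})$ from the smallest feasible density. The last result proves and sharpens the large-degree conjecture of Guggiola and Semerjian on minimal contagious sets.
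\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Threshold dynamics is a common description of irreversible spreading in magnetic, social and economic systems \cite{CLR79,G78}. A node becomes active once enough of its neighbors are active, and the outcome depends only on the initially active nodes, called seeds. For random seeds on a random regular graph the outcome is well understood: the cascade invades the graph above a critical density of seeds and stops below it \cite{CLR79,BP07}.

Below the critical density, exceptional seed sets still activate every node. They are called {\em contagious}. Altarelli, Braunstein, Dall'Asta and Zecchina \cite{ABDZ13} introduced a cavity approach to these large deviations and computed numerically the entropy of contagious sets for degree $K=3$ and threshold $\theta=2$. Guggiola and Semerjian \cite{GS15} solved the cavity equations for an infinite time horizon and included one step of replica symmetry breaking. For $\theta=K-1$ they conjectured that the smallest contagious sets have density
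\begin{equation}\label{conj}
\rho_{\min}=1-\frac{2\ln K}{K}-\frac 2K+O\!\left(\frac1{K\ln K}\right).
\end{equation}
This threshold corresponds to the removal of all cycles from a graph, a problem also treated by the cavity method in \cite{Z13,BDSZ16}. All these calculations rest on unproved assumptions about the Gibbs measure.

The rigorous results at this threshold mainly concern the smallest sets. One has $\rho_{\min}=1/4$ for $K=3$ \cite{BWZ02} and $\rho_{\min}=1/3$ for $K=4$ \cite{LM20}, the latter being closely tied to the star decompositions of \cite{DP18}. At large degree, independent sets \cite{FL92} and the first moment method \cite{HPT08} give the leading order $1-\rho_{\min}\sim 2\ln K/K$. First moment estimates for forests also appear in \cite{BWZ02,IR26}. Finer results are available for binomial random graphs of diverging degree, both on induced forests \cite{KZ21,AK24} and on large deviations of the cascade \cite{AK17,TGL18}. To our knowledge, at fixed degree neither Eq.~\eqref{conj} nor the entropy at any density strictly between the minimal and the critical one has been established.

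In this paper we determine this entropy for $\theta=K-1$ on a typical random regular graph. It equals the annealed entropy, which is the quantity addressed by the homogeneous replica symmetric calculations of \cite{ABDZ13,GS15}. The new result is the proof that typical graphs attain it. For $K=3$ and $K=4$ we obtain the entire curve. For every $K$ we obtain an explicit interval below the critical density. For large $K$ we obtain almost the entire curve, and with it Eq.~\eqref{conj} and all its corrections in powers of $1/\ln K$.

The difficulty is that full activation is a non-local constraint. We replace the activation times of \cite{ABDZ13} by a local model with two states per edge and signed weights. This is the half-edge model that Bencs and Csikv\'ari used for spanning forests \cite{BC22}, extended here to allow the removal of vertices. Its moments are Gaussian integrals, as is usual for spin models on random graphs \cite{BCP94}, and we exploit a rotation symmetry of two-state models that was also used in \cite{BBC22}. The main new step bounds the oscillating integral for the second moment by an elementary function on a surface that we are free to choose. The passage from moments to typical graphs follows an idea of Frieze \cite{F90}.

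\section{Typical behavior of the cascade}\label{sec2}

\subsection{The direct problem}

Let $G$ be a uniformly random $K$-regular graph with $N$ vertices and $M=KN/2$ edges. The degree $K\ge3$ is fixed and $N\to\infty$. An event holds {\em with high probability} (w.h.p.) if its probability tends to one. At time zero the active vertices are those of a set $S$. At each step every vertex with at least $\theta=K-1$ active neighbors becomes active, and it stays so.

For independent seeds of density $\rho$, the probability that a vertex of the regular tree is activated without the help of a given neighbor is the smallest solution in $[0,1]$ of $\chi=\rho+(1-\rho)\chi^{K-1}$. It equals one precisely when $\rho$ is at least
\begin{equation}
\rho_c=\frac{K-2}{K-1}.
\end{equation}
This is the critical density of \cite{CLR79,BP07}.

\subsection{Relation to the Decycling Problem}

A vertex remains inactive as long as it has two inactive neighbors. Hence $S$ is contagious if and only if $G-S$ is a forest. If $|S|=k<N$, this forest has at least $M-Kk$ and at most $N-k-1$ edges. Therefore $k/N>\rho_c/2$, and the densities of interest are $\rho_c/2<\rho<\rho_c$.

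We work in the configuration model, where the $2M$ half-edges are paired uniformly at random. Loops and double edges count as cycles. The graph is simple with probability bounded away from zero and is then uniform, so statements that hold w.h.p.\ transfer to simple graphs \cite{W99}.

\section{Large deviations of the cascade}\label{sec3}

\subsection{The inverse problem}\label{sec3a}

Let $\cN_k$ be the number of contagious sets of size $k$. We use the polynomials
\begin{equation}
q(A)=K-(K-1)A,\qquad p(A)=A^{K-1}q(A),
\end{equation}
and attach to a density $\rho\in(\rho_c/2,\rho_c)$ the quantities
\begin{equation}\label{param}
w=2-\frac{\rho_c}{\rho}\in(0,1),\qquad \sigma=1-w,\qquad
\lambda_0=(K-2)w^{K-1},\qquad F=(K-1)\left(\frac{w}{2-w}\right)^{K/2-1}.
\end{equation}
The entropy is
\begin{equation}\label{entropy}
s(\rho)=\ln F-\rho\ln\lambda_0 .
\end{equation}

\medskip\noindent{\bf Theorem.} {\em Let $k/N\to\rho\in(\rho_c/2,\rho_c)$. Then $N^{-1}\ln\cN_k\le s(\rho)+o(1)$ w.h.p. Moreover $N^{-1}\ln\cN_k\to s(\rho)$ in probability in each of the following cases:
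\begin{enumerate}
\item[(a)] $K\ge3$ and $\rho>(K-2)/(K+1)$;
\item[(b)] $K=3$ or $K=4$;
\item[(c)] $K\ge K_0$ and $s(\rho)>K^{-5/4}$, where $K_0$ is an absolute constant.
\end{enumerate}}

The rest of this section reduces the theorem to an inequality, which is verified in Sec.~\ref{sec4}. We shall need the following identities, which follow from \eqref{param}:
\begin{equation}\label{ident}
\lambda_0+p(w)=(K-1)w^{K-1}(2-w)=F\,[w(2-w)]^{K/2},\qquad \rho=\frac{\lambda_0}{\lambda_0+p(w)} .
\end{equation}
With $H(\rho)=-\rho\ln\rho-(1-\rho)\ln(1-\rho)$, and since $d\ln F=\rho\, d\ln\lambda_0$, we also have
\begin{equation}\label{entropy2}
s(\rho)=H(\rho)+(1-\rho)\ln p(w)-\frac K2\ln[w(2-w)],\qquad s'(\rho)=-\ln\lambda_0 .
\end{equation}
In particular $s$ is concave and tends to $H(\rho_c)$ at $\rho_c$.

\subsection{A static representation with two states}

Let $\ell(S)$ be the cyclomatic number of $G-S$, that is, edges minus vertices plus components. Call $S$ {\em admissible} if each component of $G-S$ has at most one cycle, and set
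\begin{equation}
Y_k=\sum_{S\text{ admissible},\ |S|=k}2^{\ell(S)}\ \ge\ \cN_k .
\end{equation}
Take the vectors $\bx=(1,0)$ and $\bu=(1,i)$ of $\mathbb C^2$ and define the tensors
\begin{equation}\label{tensor}
f_K(\bx,\bu)=\bu^{\otimes K}+\sum_{j=1}^{K}\bu^{\otimes(j-1)}\otimes(\bx-\bu)\otimes\bu^{\otimes(K-j)},
\qquad
\Phi(\bx,\bu)=[\lambda^k]\left(\lambda\,\bx^{\otimes K}+f_K(\bx,\bu)\right)^{\otimes N},
\end{equation}
where $[\lambda^k]$ extracts a coefficient. The tensor $\Phi$ has one index for each half-edge. We claim that contracting these indices along the edges of $G$, without complex conjugation, gives $Y_k$.

The argument is that of \cite{BC22}, with seeds added. In the expansion of $\Phi$, a set $S$ of $k$ vertices carries $\bx$ on all its half-edges. Every other vertex {\em marks} at most one half-edge with $\bx-\bu$ and carries $\bu$ on the others. The edge weights are
\begin{equation}
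\bx\cdot\bx=\bx\cdot\bu=\bu\cdot(\bx-\bu)=1,\qquad
\bx\cdot(\bx-\bu)=\bu\cdot\bu=0,\qquad (\bx-\bu)\cdot(\bx-\bu)=-1 .
\end{equation}
Thus edges touching $S$ are unmarked, while each edge of $G-S$ is marked once, with weight $1$, or twice, with weight $-1$. A component of $G-S$ with more edges than vertices contributes zero. A component with one cycle has two markings, one for each orientation of the cycle. A tree with $m$ vertices has $m$ markings in which one vertex marks nothing, and $m-1$ in which one edge is marked twice, so it contributes $1$. This proves the claim.

By Wick's formula, the contraction of a tensor $\Psi\in(\mathbb C^d)^{\otimes 2M}$, averaged over all pairings, is $\E[\Psi\cdot g^{\otimes 2M}]/(2M-1)!!$ for a standard Gaussian vector $g\in\mathbb R^d$. After integration over the radius this becomes
\begin{equation}\label{wick}
C_d\,\big\langle \Psi\cdot g^{\otimes 2M}\big\rangle_{|g|=1},\qquad
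C_2=\frac{2^MM!}{(2M-1)!!}\sim\sqrt{\pi M},\qquad C_4=(M+1)C_2 ,
\end{equation}
where the brackets denote the uniform average on the unit sphere.

\subsection{Derivation of the first moment}

Apply \eqref{wick} with $g=(\cos\varphi,\sin\varphi)$ and put $A=(g\cdot\bu)/(g\cdot\bx)=1+i\tan\varphi$. Then $\cos^{-2}\varphi=A(2-A)$, and
\begin{equation}\label{first}
\E Y_k=C_2\binom Nk\frac1{\pi i}\int_{1-i\infty}^{1+i\infty}\frac{p(A)^{N-k}}{[A(2-A)]^{M+1}}\,dA .
\end{equation}
The integrand is $O(|A|^{-2})$, and to the left of the line it is singular at most at $0$. We may therefore integrate over the circle $|A|=w$, with $w$ given by \eqref{param} at $\rho=k/N$.

Throughout the paper we write $\xi=2-2\cos(\arg A)\ge0$. For real $U$,
\begin{equation}\label{angle}
|q(A)|^2=q(|A|)^2+K(K-1)|A|\xi,\qquad |A-U|^2=(|A|-U)^2+|A|U\xi .
\end{equation}
Let $\psi(A)=(1-\rho)\ln p(A)-\frac K2\ln[A(2-A)]$. From $p'(A)=K(K-1)A^{K-2}(1-A)$ and \eqref{ident} we get $\psi'(w)=0$. On the circle,
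\begin{equation}
\frac{d\,\mathrm{Re}\,\psi}{d\xi}=\frac{Kw}2\left[\frac{(K-1)(1-\rho)}{q(w)^2+K(K-1)w\xi}-\frac1{(2-w)^2+2w\xi}\right]<0,
\end{equation}
because $(K-1)(1-\rho)=q(w)/(2-w)$, $q(w)>2-w$ and $2(1-\rho)<K$. So $w$ is a non-degenerate saddle point and the unique maximum of the modulus on the circle. Laplace's method and \eqref{entropy2} give
\begin{equation}\label{mean}
\E Y_k=e^{Ns(\rho)+o(N)}\qquad\text{for } k/N\to\rho\in(\rho_c/2,\rho_c).
\end{equation}
Bounding the integrand by its maximum also gives $\E Y_k\le 2C_2\,e^{Ns(k/N)}$ for all $k/N$ in this interval. Markov's inequality proves the upper bound of the theorem.

\subsection{Derivation of the second moment criterion}\label{sec3d}

On the convex set $\cP=\{(A,U)\in\mathbb C\times\mathbb R:|A|^2\le U\}$ define, for $\lambda>0$,
\begin{subequations}\label{QB}
\begin{align}
Q_\lambda(A,U)&=\lambda^2+2\lambda|p(A)|+p(U)+K(K-1)U^{K-2}|A-U|^2,\\
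B(A,U)&=2U-U^2+2|A-U|^2,\\
\Gamma_\lambda(A,U)&=\lambda^{-2\rho}\,Q_\lambda(A,U)\,B(A,U)^{-K/2}.
\end{align}
\end{subequations}
Open sets and boundaries are understood relative to $\cP$.

\medskip\noindent{\bf Criterion.} {\em Let $\Omega\subset\cP\cap\{U<1\}$ be open and contain $(0,0)$. Suppose that at each point of $\partial\Omega$ there is a $\lambda>0$ with
\begin{equation}\label{crit}
\Gamma_\lambda(A,U)\le e^{2s(\rho)} .
\end{equation}
Then $\E Y_k^2\le e^{2Ns(\rho)+o(N)}$ for $k/N\to\rho$.}
\medskip

We prove this in three steps.

{\em Reduction to one contour integral.} The square $Y_k^2$ is the contraction of $\Phi\otimes\Phi$, with four states on each half-edge. By \eqref{wick},
\begin{equation}
\E Y_k^2=C_4\,\big\langle\Phi\cdot(g^{\otimes2M}\Phi)\big\rangle ,
\end{equation}
where $g$ is now a uniform real $2\times2$ matrix of unit Frobenius norm. The law of $g$ is invariant under left and right rotations. We may thus replace both copies of $\Phi$ by the average $\Phi^{\rm av}$ of $R^{\otimes2M}\Phi$ over $R\in SO(2)$. Up to rotations $g=\mathrm{diag}(d_1,\pm d_2)$, with $d_1,d_2\ge0$ and $d_1^2+d_2^2=1$. Writing $\Sigma=\mathrm{diag}(d_1,d_2)$ and using the triangle inequality, we find
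\begin{equation}\label{herm}
\E Y_k^2\le C_4\sup_\Sigma\big\|(\Sigma^{1/2})^{\otimes2M}\Phi^{\rm av}\big\|^2
\end{equation}
in the Hermitian norm. A rotation multiplies $\bu$ by a phase $z$ and $\bar\bu$ by $1/z$, and $\bx=(\bu+\bar\bu)/2$. Therefore
\begin{equation}\label{contour}
(\Sigma^{1/2})^{\otimes2M}\Phi^{\rm av}=\oint_{|z|=1}\Phi(\bx_z,\bu_z)\frac{dz}{2\pi iz},
\qquad \bu_z=z\Sigma^{1/2}\bu,\qquad \bx_z=\tfrac12\Sigma^{1/2}\left(z\bu+z^{-1}\bar\bu\right).
\end{equation}
The integrand is holomorphic for $z\neq0$.

{\em The norm of the integrand.} Where $\bx_z\ne0$, set
\begin{equation}
X=\|\bx_z\|^2,\qquad A=\bx_z^\dagger\bu_z/X,\qquad U=\|\bu_z\|^2/X .
\end{equation}
The point $y(z)=(A,U)$ lies in $\cP$ by the Cauchy--Schwarz inequality. Expanding \eqref{tensor} gives
\begin{equation}\label{norms}
(\bx_z^{\otimes K})^\dagger f_K(\bx_z,\bu_z)=X^Kp(A),\qquad
\|f_K(\bx_z,\bu_z)\|^2=X^K\left[p(U)+K(K-1)U^{K-2}|A-U|^2\right].
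\end{equation}
The same expansion in degree two reads $\|f_2(\bx_z,\bu_z)\|^2=X^2B(A,U)$. On the other hand
\begin{equation}
f_2(\bx_z,\bu_z)=\tfrac12(\Sigma^{1/2})^{\otimes2}(\bu\otimes\bar\bu+\bar\bu\otimes\bu)=\Sigma
\end{equation}
has norm one, so $X=B^{-1/2}$. Cauchy's estimate for the coefficient in \eqref{tensor}, on a circle of any radius $\lambda$, now yields
\begin{equation}\label{point}
\|\Phi(\bx_z,\bu_z)\|^2\le\lambda^{2(\rho N-k)}\,\Gamma_\lambda(y(z))^N .
\end{equation}

{\em Moving the contour to $\partial\Omega$.} We use a cutoff, so that $\Omega$ needs no regularity. Fix $\varepsilon>0$. The set $\partial\Omega$ is compact and $B>0$ on it. Hence there are $\delta\in(0,1)$ and a finite list of values of $\lambda$ such that, at every point of $\cP$ within distance $\delta$ of $\partial\Omega$, one of them gives $\Gamma_\lambda\le e^{2s(\rho)+\varepsilon}$. Put
\begin{equation}
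\zeta(z)=\max\{0,\,1-\mathrm{dist}(y(z),\Omega)/\delta\},
\end{equation}
and $\zeta(z)=0$ if $\bx_z=0$.

We have $\|\Sigma^{1/2}\bu\|^2=\|\Sigma^{1/2}\bar\bu\|^2=d_1+d_2\in[1,\sqrt2]$. Thus $y(z)\to(0,0)$ as $z\to0$ and $y(z)\to(2,4)$ as $z\to\infty$, uniformly in $\Sigma$. It follows that $\zeta=1$ on a fixed small disk and $\zeta=0$ outside a fixed large disk. In the annulus between them, $\zeta>0$ implies $U<2$, which bounds $X=\|\bu_z\|^2/U$ away from zero. So $\zeta$ is Lipschitz, with a constant independent of $\Sigma$ and $N$. By Green's formula the integral in \eqref{contour} equals
\begin{equation}
-\frac1\pi\int_{\mathbb C}\Phi(\bx_z,\bu_z)\,\frac{\partial\zeta}{\partial\bar z}\,\frac{d^2z}{z}.
\end{equation}
Only points with $0<\zeta<1$ contribute. At these points $y(z)$ is within $\delta$ of $\partial\Omega$, since $\cP$ is convex. Equations \eqref{herm} and \eqref{point} give $\E Y_k^2\le e^{N(2s(\rho)+\varepsilon)+o(N)}$. As $\varepsilon$ is arbitrary, the criterion is proved.

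Appendix~\ref{appA} shows that $N^{-1}\ln\cN_k\to s(\rho)$ in probability whenever the criterion applies at all densities in a neighborhood of $\rho$. Conditions (a)--(c) are open, so it remains to find a suitable $\Omega$ in each case.

\section{Results on random regular graphs}\label{sec4}

\subsection{A flat surface for all degrees}\label{sec4a}

Take $\lambda=\lambda_0$ and define $\Delta$ by $B=w^2[(2-w)^2+2\Delta]$. By \eqref{ident}, condition \eqref{crit} becomes
\begin{equation}\label{crit0}
\frac{Q_{\lambda_0}}{w^{2K-2}}\le(K-1)^2(2-w)^2\left(1+\frac{2\Delta}{(2-w)^2}\right)^{K/2}.
\end{equation}
At $(A,U)=(w,w^2)$ we have $\Delta=0$ and $Q_{\lambda_0}=(\lambda_0+p(w))^2$, so equality holds there. By Bernoulli's inequality, \eqref{crit0} follows from
\begin{equation}\label{linear}
\frac{Q_{\lambda_0}}{w^{2K-2}}-(K-1)^2(2-w)^2\le K(K-1)^2\Delta .
\end{equation}
We also record a consequence of \eqref{angle}, valid for $|A|\le1$:
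\begin{equation}\label{pbound}
|p(A)|\le p(|A|)+\frac{K(K-1)|A|^K}{2q(|A|)}\,\xi .
\end{equation}

Choose $\Omega=\cP\cap\{U<w^2\}$. On its boundary $U=w^2$ and $|A|=wr$ with $0\le r\le1$. There
\begin{equation}
\Delta=\Delta_0+wr\xi,\qquad \Delta_0=(r-w)^2-\sigma^2=-2\int_r^1(t-w)\,dt .
\end{equation}
The left side of \eqref{linear} equals $K(K-1)[(K-2)J+\Delta]$, where
\begin{equation}\label{J}
J=\frac{2\,(|p(A)|-p(w))}{K(K-1)w^{K-1}}\le J_0+\frac{wr\xi}{q(w)},\qquad
J_0=-2\int_r^1t^{K-2}(1-wt)\,dt .
\end{equation}
Here we used \eqref{pbound} and $q(wr)\ge q(w)$. Condition \eqref{linear} thus reads $J\le\Delta$. Since $q(w)\ge1$, it suffices to show $J_0\le\Delta_0$. Now
\begin{equation}\label{gap}
J_0-\Delta_0=2\int_r^1(1-t)\left[\sum_{j=1}^{K-3}t^j-w\sum_{j=0}^{K-2}t^j\right]dt .
\end{equation}
Because $t^j+t^{K-2-j}\le1+t^{K-2}$, the first sum is at most $(K-3)/(K-1)$ times the second. So $J_0\le\Delta_0$ when $w\ge(K-3)/(K-1)$, that is, when $\rho\ge(K-2)/(K+1)$. This proves case (a).

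In this range a uniformly chosen set of density $\rho$ is contagious with probability $e^{-NI(\rho)+o(N)}$, where $I=H-s$. Equations \eqref{ident} and \eqref{entropy2} give $I'(\rho)=\ln p(w)$. Expanding at $w=1$,
\begin{equation}
I(\rho)=\frac{K(K-1)^3}{6(K-2)^2}\,(\rho_c-\rho)^3+O\big((\rho_c-\rho)^4\big).
\end{equation}
The cost of a full cascade on a typical graph therefore vanishes with exponent three at the critical point, for every degree.

\subsection{Case $K=3$, $\theta=2$}

Here $(K-2)/(K+1)=\rho_c/2=1/4$, so case (a) already covers all densities. The entropy curve studied numerically in \cite{ABDZ13} is, for an infinite time horizon,
\begin{equation}\label{s3}
s(\rho)=\ln2+2\rho\ln(2\rho)-\tfrac12(4\rho-1)\ln(4\rho-1),\qquad \tfrac14<\rho<\tfrac12 .
\end{equation}
It tends to $\frac12\ln2$ at the minimal density.

We also obtain the partition function $Z=\sum_k\cN_ke^{-\mu k}$ of fully spreading trajectories with seed cost $\mu>0$. By \eqref{entropy2}, $s(\rho)-\mu\rho$ is maximal at $\lambda_0=w^2=e^{-\mu}$. The theorem bounds $Z$ from below by the term at that density. The uniform estimate following \eqref{mean}, together with $\cN_k\le\binom Nk$ for $k\ge N/2$, gives the matching upper bound. Hence, in probability,
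\begin{equation}
\frac1N\ln Z\to\ln2-\frac12\ln\big(2e^{\mu/2}-1\big).
\end{equation}

\subsection{Case $K=4$, $\theta=3$}

Section~\ref{sec4a} covers $w\ge1/3$. For $w<1/3$ we keep the same surface but expand the square in \eqref{crit0} exactly. The condition is then
\begin{equation}\label{K4}
J\le\Delta+\frac{3\Delta^2}{2(2-w)^2}.
\end{equation}
Since $\Delta\ge-\sigma^2$, the derivative of the right side with respect to $\Delta$ is at least
\begin{equation}
1-\frac{3\sigma^2}{(1+\sigma)^2}\ge\frac1{1+3\sigma}=\frac1{q(w)},
\end{equation}
where the inequality amounts to $2\sigma^2\le1+\sigma$. By \eqref{J} it is again enough to treat $\xi=0$. Using $1+t+t^2\ge3t$ in \eqref{gap},
\begin{equation}
J_0-\Delta_0\le2(1-3w)\int_r^1t(1-t)\,dt=\tfrac13(1-3w)(1-r)^2(1+2r).
\end{equation}
On the other hand $\Delta_0^2=(1-r)^2(1+r-2w)^2$, and
\begin{equation}
(1+r-2w)^2\ge(1-2w)^2(1+2r),\qquad 4(1-2w)^2-(1-3w)(2-w)^2=3w^2+3w^3\ge0 .
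\end{equation}
These give
\begin{equation}
\frac{3\Delta_0^2}{2(2-w)^2}\ge\tfrac38(1-3w)(1-r)^2(1+2r)\ge J_0-\Delta_0 ,
\end{equation}
which is \eqref{K4}. This completes case (b), with
\begin{equation}\label{s4}
s(\rho)=\ln3-4\rho\ln2+3\rho\ln(3\rho)-(3\rho-1)\ln(3\rho-1),\qquad\tfrac13<\rho<\tfrac23 .
\end{equation}
The limit $\frac13\ln\frac{27}{16}$ at $\rho=1/3$ is the growth rate of the number of star decompositions in \cite{DP18}. The minimal densities of \cite{BWZ02,LM20} are the left endpoints of \eqref{s3} and \eqref{s4}.

Case (b) cannot extend to any other degree. As $\rho\to\rho_c/2$, the function $s$ tends to $\ln(K-1)-\frac{K-2}2\ln2-\frac{\rho_c}{2}\ln(K-2)$, which is negative for all $K\ge5$.

\subsection{Large degrees}\label{sec4d}

Write $L=\ln K$ and $w=e^{-c/K}$. As $K\to\infty$, uniformly for $0\le c\le3L$, Eqs.~\eqref{param} and \eqref{ident} give
\begin{equation}\label{expand}
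K(1-\rho)=1+c+O\!\left(\frac{L^2}K\right),\qquad
\ln\lambda_0=L-c+O\!\left(\frac LK\right),\qquad
K\ln\frac F{\lambda_0}=1+c+\frac{c^2}2+O\!\left(\frac{L^3}K\right).
\end{equation}
Consequently
\begin{equation}\label{slarge}
Ks(\rho)=1+L+Lc-\frac{c^2}2+O\!\left(\frac{L^3}K\right).
\end{equation}
The polynomial on the right vanishes at $c_*=L+\sqrt{1+(1+L)^2}$. As $s$ is concave in $\rho$, the condition $s(\rho)>0$ forces $c\le2L+2$ for large $K$.

In Appendix~\ref{appB} we verify \eqref{crit} whenever $s(\rho)>K^{-5/4}$, using a curved surface along which $\lambda$ varies. This proves case (c).

At $c=c_*-K^{-1/4}$, Eq.~\eqref{slarge} gives $s>K^{-5/4}$, so contagious sets of that density exist w.h.p. At $c=c_*+K^{-1/4}$ it gives $s<0$, so w.h.p.\ there are none. There are then no smaller ones either, because a superset of a contagious set is contagious. For every sufficiently large $K$, the smallest contagious set therefore has w.h.p.\ the density
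\begin{equation}\label{rhomin}
\rho_{\min}=1-\frac{1+\ln K+\sqrt{1+(1+\ln K)^2}}{K}+O\big(K^{-5/4}\big).
\end{equation}
The numerator equals $2\ln K+2+1/(2\ln K)+O(1/\ln^2K)$. This proves the conjecture \eqref{conj} and identifies its error term. (Ref.~\cite{GS15} expands in $K-1$ rather than $K$, which changes \eqref{conj} only by $O(K^{-2}\ln K)$.)

\section{Conclusions}

For threshold $K-1$, the entropy of contagious sets on a typical random regular graph is given by Eq.~\eqref{entropy} in the ranges of the theorem, with no assumption on the decay of correlations. Replica symmetry breaking therefore cannot modify the entropy there. The solution is complete for $K=3$ and $K=4$. At large degree it fixes the density $1-\rho_{\min}$ of the largest induced forest up to $O(K^{-5/4})$.

Several questions remain open. For $K\ge5$ our results leave out an interval of densities above $\rho_{\min}$, and we have not estimated $K_0$. The criterion of Sec.~\ref{sec3d} holds for every $K$, so better surfaces may shorten this interval. The representation \eqref{tensor} is specific to full activation at $\theta=K-1$. It does not cover the partial cascades or the case $K=4$, $\theta=2$ of \cite{ABDZ13}, nor the conjectures of \cite{GS15} for lower thresholds.

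\appendix

\section{From moments to typical graphs}\label{appA}

We use the following concentration inequality \cite[Theorem 2.19]{W99}. A switching replaces two pairs of the configuration by two other pairs on the same four half-edges. If a function $W$ of the pairing changes by at most $C$ under any switching, then
\begin{equation}\label{azuma}
\Pr\{|W-\E W|\ge t\}\le2\exp\left(-\frac{t^2}{KNC^2}\right).
\end{equation}

Let $k/N\to\rho$, and fix a small $\delta>0$ such that the criterion applies at $\rho-\delta$. Put $j=k-\lfloor\delta N\rfloor$ and $s_\delta=s(\rho-\delta)$. By \eqref{mean} and the Paley--Zygmund inequality, $Y_j\ge\frac12\E Y_j=e^{Ns_\delta+o(N)}$ with probability $e^{-o(N)}$.

Let $\nu$ be the largest number of vertex-disjoint cycles of $G$. For each fixed $m$, the expected number of cycles shorter than $m$ is bounded, and at most $N/m$ disjoint cycles have length $m$ or more. Hence $\nu=o(N)$ w.h.p. Choose a constant $\gamma>0$ with $\ln2-\gamma\delta<s_\delta-1$, and set
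\begin{equation}
W=\ln\sum_{|S|=j}e^{-\gamma\ell(S)}+(\gamma+\ln2)\,\nu ,
\end{equation}
where the sum runs over all sets of size $j$. An admissible set has $\ell(S)\le\nu$, so $W\ge\ln Y_j$. A switching changes $\nu$ and each $\ell(S)$ by at most two, so \eqref{azuma} applies to $W$.

Since $W\ge Ns_\delta-o(N)$ with probability $e^{-o(N)}$, Eq.~\eqref{azuma} forces $\E W\ge Ns_\delta-o(N)$. A second use of \eqref{azuma} gives $W\ge Ns_\delta-o(N)$ w.h.p. Sets with $\ell(S)>\delta N$ contribute at most $e^{N(s_\delta-1)}$ to the sum. Thus w.h.p.\ at least $e^{Ns_\delta-o(N)}$ sets of size $j$ have $\ell(S)\le\delta N$.

Deleting a vertex on a cycle lowers the cyclomatic number. Each of these sets is therefore contained in a contagious set of size $k$. A set of size $k$ has at most $e^{NH(\delta)}$ subsets of size $j$, so w.h.p.
\begin{equation}
N^{-1}\ln\cN_k\ge s(\rho-\delta)-H(\delta)-o(1).
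\end{equation}
Letting $\delta\to0$ gives the lower bound of the theorem.

The same counting applies to the finite time horizon $T$ of \cite{ABDZ13}. A forest on at most $N$ vertices can be cut into trees of at most $T$ vertices by deleting at most $N/T$ vertices: root it, and repeatedly delete a deepest vertex whose subtree has more than $T$ vertices. The remaining trees activate within $T$ steps. For $\rho$ as in (a)--(c) and large $T$, the entropy of sets that activate $G$ by time $T$ thus lies between $s(\rho-1/T)-H(1/T)$ and $s(\rho)$. The limits $N\to\infty$ and $T\to\infty$ therefore commute at these densities.

\section{The surface at large degree}\label{appB}

Assume $s(\rho)>K^{-5/4}$, so that $c\le2L+2$. By Sec.~\ref{sec4a} we may also assume $w<(K-3)/(K-1)$, that is, $q(w)>3$. In this appendix $o(\cdot)$ and $O(\cdot)$ refer to $K\to\infty$ and are uniform in all other variables.

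Set $\kappa=0$ if $c\le1.9L$, and $\kappa=L^{2/3}$ otherwise. We take
\begin{equation}
\Omega=\left\{(A,U)\in\cP:\ U<w,\ \ |A|<\max\big(w,\,Ue^{\kappa/K}\big)\right\}.
\end{equation}
Its boundary consists of a {\em wall},
\begin{equation}
U=e^{-b/K},\qquad |A|=e^{-a/K},\qquad c\le b\le2c,\qquad a=\min(c,\,b-\kappa),
\end{equation}
and a {\em lid}, on which $U=w$ and $|A|\le we^{\kappa/K}$.

On the wall we choose
\begin{equation}
\lambda=\lambda_0e^h,\qquad 2h=\max(0,\ 2c-b-L+3\ln L).
\end{equation}
If $a<c$, then $\kappa>0$ and $b<c+\kappa$, so $2h\ge0.9L-\kappa\ge2\kappa\ge2(c-a)$. Hence $h\ge c-a$ on the whole wall. By \eqref{expand} we have there
\begin{equation}\label{small}
\frac{|A|^{K-1}}{\lambda}\le\frac{1+o(1)}K,\qquad
\frac{U^{K-2}}{\lambda^2}\le\frac{1+o(1)}{KL^3}.
\end{equation}

{\em The wall where $h=0$.} Here $|A|=w$ and $\lambda=\lambda_0$, and we check \eqref{linear}. Write $U=w^2(1+t)$. Then $0\le t\le\sigma/w$, $(1+t)^K\le K/L^3$, and
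\begin{equation}\label{Dwall}
\Delta=\int_0^t(\sigma^2+w^2\tau)\,d\tau+w(1+t)\xi .
\end{equation}
Differentiate $Q_{\lambda_0}$ in $t$ at $\xi=0$, and use \eqref{angle} and \eqref{pbound} for the dependence on $\xi$. This shows that the left side of \eqref{linear}, divided by $K(K-1)$, is at most
\begin{equation}\label{Qwall}
\int_0^t(1+\tau)^{K-3}\left[\tau+(K-1)(\sigma-w\tau)^2\right]d\tau
+w\xi\left[\frac{K-2}{q(w)}+(1+t)^{K-1}\right].
\end{equation}
The last bracket is at most $K/3+K/L^3\le K-1$. In the integral we have $(\sigma-w\tau)^2\le\sigma^2$, $(1+\tau)^{K-3}\le\min(K/L^3,\,1+\tau K^2/L^3)$ and $K\sigma\le3L$. The integrand is therefore at most
\begin{equation}
(K-1)\sigma^2+\tau\,\frac K{L^3}(1+9L^2)\le(K-1)(\sigma^2+w^2\tau).
\end{equation}
By \eqref{Dwall}, the expression \eqref{Qwall} is at most $(K-1)\Delta$, as required.

{\em The wall where $h>0$.} Here $c\ge2c-b>L-3\ln L$, so $a\ge L/2$ and $q(|A|)\to\infty$. Let $Q^0\ge\lambda^2$ and $B^0=1+o(1)$ be the values of $Q_\lambda$ and $B$ at $\xi=0$. Equations \eqref{angle}, \eqref{pbound} and \eqref{small}, with Bernoulli's inequality, give
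\begin{equation}
Q_\lambda\le Q^0\,[1+o(1)K\xi],\qquad B^{K/2}\ge(B^0)^{K/2}\,[1+(1-o(1))K\xi].
\end{equation}
It suffices to treat $\xi=0$. There $Q^0/\lambda^2=1+O(L/K)$ by \eqref{small}. Also $B^0=1-(1-U)^2+2(|A|-U)^2$, so that $\frac{K^2}2\ln B^0=(b-a)^2-b^2/2+o(1)$. Using \eqref{expand},
\begin{align}
K\ln\left(\Gamma_\lambda e^{-2s}\right)
&=K\ln\frac{Q^0}{\lambda^2}+2K(1-\rho)h-2K\ln\frac F{\lambda_0}-\frac{K^2}2\ln B^0\nonumber\\
&=2ch-c^2+\frac{b^2}2-(b-a)^2+O(L)\nonumber\\
&=c\left(\frac c2-L\right)+\frac{(b-c)^2}2-(b-a)^2+O(L\ln L)\nonumber\\
&\le c\left(\frac c2-L\right)-\frac{\kappa^2}2+O(L\ln L),
\end{align}
where the last line uses $b-a=\max(b-c,\kappa)$. If $\kappa=0$, the first term is at most $-L^2/40$. If $\kappa>0$, the first term is at most $2L+2$ and the second is $-L^{4/3}/2$. In both cases the total is negative for large $K$, which is \eqref{crit}.

{\em The lid when $\kappa=0$.} The point $A=U=w$ belongs to the wall. We keep its value of $\lambda$ on the whole lid, and denote by $Q^0$ and $B^0=w(2-w)\le1$ the values at that point. Let $D=|A-w|^2$, so that $D\ge|A|w\xi$. Since $p$ increases on $[0,1]$ and $q(|A|)\ge q(w)>3$, Eq.~\eqref{pbound} gives $|p(A)|\le p(w)+K(K-1)w^{K-2}D/6$. By \eqref{small},
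\begin{equation}
Q_\lambda\le Q^0+K(K-1)w^{K-2}\left(\frac\lambda3+1\right)D\le Q^0\left[1+\left(\tfrac13+o(1)\right)KD\right].
\end{equation}
Moreover $B^{K/2}=(B^0+2D)^{K/2}\ge(B^0)^{K/2}(1+KD)$. So $\Gamma_\lambda$ is largest at $A=w$, where \eqref{crit} has already been proved.

{\em The lid when $\kappa>0$.} Now take $\lambda=\sqrt{\lambda_0}$ and $D=|A-w|^2/[w(2-w)]$. By \eqref{ident},
\begin{equation}
Q_\lambda=(\lambda_0+p(w))(1+KD)+2\sqrt{\lambda_0}\,|p(A)|,\qquad B=w(2-w)(1+2D).
\end{equation}
On the lid $|p(A)|\le e^\kappa w^{K-1}[q(w)+K\sqrt D]$. It follows that
\begin{equation}
\Gamma_\lambda\le e^{s(\rho)}\,\frac{1+KD+\eta\,[q(w)/K+\sqrt D]}{(1+2D)^{K/2}},\qquad
\eta=\frac{2K}{K-1}\,e^\kappa\sqrt{\lambda_0}.
\end{equation}
Since $c>1.9L$, we have $\eta\le K^{-0.45+o(1)}\le K^{-0.44}$. For $K\ge4$ and all $D\ge0$,
\begin{equation}
(1+2D)^{K/2}\ge1+KD+\tfrac14K^2D^2,\qquad
\eta\sqrt D-\tfrac14K^2D^2\le\tfrac34\,\eta^{4/3}K^{-2/3}.
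\end{equation}
With $q(w)=O(L)$ we conclude that, for large $K$,
\begin{equation}
\Gamma_\lambda\le e^{s(\rho)}\left[1+\frac{\eta\,q(w)}K+\tfrac34\,\eta^{4/3}K^{-2/3}\right]
\le e^{s(\rho)}\big(1+K^{-5/4}\big)\le e^{2s(\rho)} .
\end{equation}
Condition \eqref{crit} thus holds on all of $\partial\Omega$, which completes case (c).

\end{document}
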